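\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\B}{\mathcal B}
\newcommand{\HH}{\mathcal H}
\newcommand{\U}{\mathbf U}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Boundary spectral inequalities on rough surfaces]{Boundary Spectral Inequalities from Measurable Sets on Lipschitz and Fractal Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Boundary spectral inequality; measurable observation; Lipschitz domain; harmonic measure; heat equation.}

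\begin{abstract}
Let $\M$ be a relatively compact Lipschitz domain in a surface with a Lipschitz metric, with no restriction on the Lipschitz constant of the boundary. We prove the Dirichlet and Neumann boundary spectral inequalities from every subset of $\partial\M\times(-s_0,s_0)$ of positive measure, with the optimal cost $e^{C\sqrt\Lambda}$. Chen, Liu and Liu obtained these inequalities for $W^{2,\infty}$ boundaries. On a larger class, which contains all domains bounded by quasicircles, we obtain the cost $e^{C\Lambda^\gamma}$ with $\gamma<1$, harmonic measure taking the place of arclength. In both classes, and for both boundary conditions, the heat equation is observable in $L^1$ from every lateral set of positive measure. The proof rests on an approximate subharmonicity of the logarithm of a vector built from the low-frequency sum and its iterated Laplacians.
\end{abstract}

\maketitle

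\section{Introduction}

A spectral inequality bounds a finite sum of eigenfunctions by its size on a small set, at a cost that grows with the largest eigenvalue. If the cost grows slowly enough, the dissipation of the heat flow compensates for it and observability follows \cite{LR,JL,Miller}. When the small set is a measurable part of the boundary, the available results depend on the regularity of that boundary.

Apraiz, Escauriaza, Wang and Zhang \cite{AEWZ} proved heat observability from such sets when the boundary is analytic near the observation and an interior spectral inequality holds. They verified the latter for locally star-shaped Lipschitz domains. For general Lipschitz domains even the interior problem is recorded as open in \cite{GLMO}. The work closest to ours is that of Chen, Liu and Liu \cite{CLL}. Building on \cite{BM,BZ}, they proved Dirichlet and Neumann boundary spectral inequalities, and Dirichlet heat observability, on $W^{2,\infty}$ manifolds with Lipschitz metrics. Li, Li and Zhou \cite{LLZ} then treated observation sets of lower Hausdorff dimension on $C^{1,1}$ boundaries.

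Behind these results lies Lin's question \cite{Lin}: can a nonzero harmonic function vanish on an open part of the boundary, and have zero normal derivative on a subset of positive measure? Tolsa \cite{Tolsa} excluded this for small Lipschitz constants, and Y.~Cai \cite{Cai} for quasiconvex domains. Cai, Jeznach, Pacati and Puliatti \cite{CJPP} recently made Tolsa's theorem quantitative. These arguments use the almost monotonicity of a doubling index at the boundary, which is not known when the Lipschitz constant is large. For harmonic functions of two variables the theorem of F.~and M.~Riesz settles the question. It does not settle the spectral problem on a surface, because the extension $U_\Lambda$ below is harmonic in three variables, where that theorem has no analogue \cite{BW}.

We show that on surfaces neither smallness nor convexity is needed. Our contributions are the following.

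\begin{enumerate}
\item[(i)] Both boundary spectral inequalities of \cite{CLL} hold for every Lipschitz boundary, with the same optimal order $\sqrt\Lambda$ and with an $L^1$ observation.
\item[(ii)] With a larger exponent they hold for many nonrectifiable boundaries, such as the von Koch snowflake, from sets of positive harmonic measure.
\item[(iii)] In all these cases the Dirichlet and Neumann heat equations are observable from measurable lateral sets. For Lipschitz domains in a surface this removes both the spectral hypothesis and the local $W^{2,\infty}$ hypothesis from \cite[Theorem~1.4]{CLL}.
\item[(iv)] The Lipschitz results extend to products with a closed manifold of any dimension.
\end{enumerate}
We do not treat general Lipschitz boundaries in dimension three or more, and we do not claim that the exponent in (ii) is optimal.

Let $\widetilde\M$ be a $W^{2,\infty}$ surface with a locally Lipschitz Riemannian metric $g$. Let $\M\Subset\widetilde\M$ be a connected open set bounded by finitely many (at least one) disjoint Jordan curves, and lying on one side of each. We call $\M$ \emph{Lipschitz} if near each boundary point it is, in a chart, the region above a Lipschitz graph.

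Each boundary curve has a collar in $\M$ parametrized by a $g$-conformal map $\kappa$ of a cylinder $\{x\in\R/b\mathbb Z,\ 0<y<2\}$, and $\kappa$ extends to a homeomorphism of $\{y=0\}$ onto the curve. Write $\kappa^*g=\rho\,(dx^2+dy^2)$. We say that $\M$ is \emph{of H\"older type} if, in each collar,
\begin{equation}\label{eq:Lp}
 \rho\in L^p(\{0<y<1\})\qquad\text{for some }p>1 .
\end{equation}
If the boundary curves are quasicircles, then $\kappa$ extends quasiconformally, and \eqref{eq:Lp} follows from Bojarski's higher integrability theorem \cite{AIM}. Thus Lipschitz domains, chord-arc domains and the snowflake are of H\"older type.

Fix a finite measure $\sigma$ on $\partial\M$ with the same null sets as harmonic measure, that is, as $dx$. If the boundary is rectifiable, $\sigma$ may be arclength, by the theorem of F.~and M.~Riesz. We write $|J|$ for the measure of $J$ with respect to $d\sigma\,ds$ or $d\sigma\,dt$.

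Let $A=-\Delta_g$ be the Dirichlet or the Neumann Laplacian, with orthonormal eigenpairs $(\lambda_j,\phi_j)$. For $v\in D(A)$ we define the observation $\B v$ as follows. In the Neumann case it is the boundary value of $v$. In the Dirichlet case it is the density, with respect to $\sigma$, of the boundary flux in Green's formula. For arclength this is $\partial_{\nu_g}v$. Fix $s_0>0$, put $I=(-s_0,s_0)$, and set
\[
 U_\Lambda(\cdot,s)=\sum_{\lambda_j\le\Lambda}a_j\cosh(\sqrt{\lambda_j}\,s)\,\phi_j .
\]
Data are taken real. The complex case follows by separating real and imaginary parts.

\begin{theorem}\label{thm:lip}
Let $\M$ be Lipschitz. For either boundary condition and every $\theta>0$ there is $C$ such that, for every measurable $J\subset\partial\M\times I$ with $|J|\ge\theta$, every $\Lambda\ge1$ and all coefficients $a_j$,
\begin{equation}\label{eq:main}
 \Big(\sum_{\lambda_j\le\Lambda}|a_j|^2\Big)^{1/2}\le e^{C\sqrt\Lambda}\int_J|\B U_\Lambda|\,d\sigma\,ds .
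\end{equation}
\end{theorem}

The $L^2$ inequalities of \cite[Theorems~1.1 and~1.2]{CLL} follow on these surfaces by Cauchy--Schwarz. The order $\sqrt\Lambda$ cannot be lowered; see Remark~\ref{rem:sharp}.

\begin{theorem}\label{thm:holder}
Let $\M$ be of H\"older type. There is $\gamma\in[1/2,1)$, independent of $\theta$, such that the conclusion of Theorem~\ref{thm:lip} holds with $\Lambda^\gamma$ in place of $\sqrt\Lambda$.
\end{theorem}

\begin{theorem}\label{thm:heat}
Let $\M$ be of H\"older type, and let $J\subset\partial\M\times(0,T)$ be measurable with $|J|>0$. For either boundary condition there is $C_J$ such that
\begin{equation}\label{eq:obs}
 \norm{e^{-TA}u_0}_{L^2(\M)}\le C_J\int_J|\B e^{-tA}u_0|\,d\sigma\,dt,\qquad u_0\in L^2(\M).
\end{equation}
If $\M$ is Lipschitz and $J=F\times(0,T)$ with $T\le1$, one can take $C_J=e^{C_F/T}$.
\end{theorem}

Since $e^{-TA}$ is injective, the observation on $J$ determines the initial state.

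\begin{corollary}\label{cor:product}
Let $\M$ be a Lipschitz domain as above and $\M'$ a closed connected smooth Riemannian manifold. Then \eqref{eq:main} and \eqref{eq:obs} hold on $\M\times\M'$ for all measurable boundary observation sets of positive measure.
\end{corollary}

\section{Proof of Theorem~\ref{thm:lip}: the boundary spectral inequality on Lipschitz surfaces}

In this section we replace the variable $s$ by a vector $\U$ whose entries are multiples of $A^lu$, $l\ge0$. It solves an almost normal system on the surface itself. Lemmas~\ref{lem:carleman}--\ref{lem:three} show that $\log|\U|$ behaves like a subharmonic function at large scales, and Lemma~\ref{lem:sim} does the same at very small scales. Proposition~\ref{prop:cont} then carries smallness from a measurable boundary set to an interior ball, and Proposition~\ref{prop:int} carries it from the ball to all of $\M$. Only Section~\ref{sub:int} uses the Lipschitz assumption; the rest holds for H\"older type.

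\subsection{Collars and vector-valued solutions}

We may assume $1<p<2$, and we put $\alpha=1-1/p$. Since $g$ is Lipschitz, $\overline\M$ is covered by finitely many isothermal charts of class $C^{1,1/2}$. In a collar we write $\zeta=x+iy$, identify functions with their pullbacks, and extend $\rho$ evenly in $y$. Koebe's distortion theorem \cite{Pom} and \eqref{eq:Lp} give, for $0<|y|\le1$,
\begin{equation}\label{eq:koebe}
 \rho(\zeta')\asymp\rho(\zeta)\ \text{ if }|\zeta'-\zeta|\le|y|/2,\qquad |y|\,\rho(\zeta)^{1/2}\le C|y|^\alpha .
\end{equation}
The Dirichlet integral is conformally invariant, so the form domain embeds compactly in $L^2(\M)$. Extend $v\in D(A)$ across $\{y=0\}$, oddly in the Dirichlet case and evenly in the Neumann case. The extension solves $\Delta v=-\rho Av$, and the right side lies in $L^{p'}$, where $1/p'=1/2+1/(2p)<1$. Hence $v\in W^{2,p'}$ near $\{y=0\}$, and
\begin{equation}\label{eq:trace}
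 \norm v_{L^\infty(\M)}+\norm{\B v}_{L^1(\sigma)}\le C\norm{(1+A)v}_{L^2(\M)} .
\end{equation}

A set of $\sigma$-measure at least $\theta$ has a subset of $dx$-measure at least $c(\theta)$ on which $d\sigma/dx$ lies between $c(\theta)$ and $1/c(\theta)$. The same holds for products with an interval. We may therefore assume $d\sigma=dx$ in all proofs. Up to sign, $\B v$ is then $\partial_yv$ or $v$ on $\{y=0\}$.

Let $\HH$ be a real Hilbert space and $S$ a bounded operator on it with
\begin{equation}\label{eq:S}
 \norm S\le k^2,\qquad \norm{[S,S^*]}\le k^3 .
\end{equation}
A function $\U\in H^2_{\rm loc}$ with values in a finite-dimensional subspace of $\HH$ is a \emph{local $k$-solution} if
\[
 |\Delta_g\U+S\U|\le k^{3/2}|\U|.
\]
After dilating a disc of radius $r\le1$ to the unit disc, it becomes a local $kr$-solution. We call $\U$ a \emph{global $k$-solution} if $k\ge1$, its values lie in a finite-dimensional $S$-invariant subspace, its components belong to $D(A)$, and $A\U=S\U$. No constant below depends on $\HH$ or $S$.

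\subsection{Weighted maximum principles}

Here $g$ is a Lipschitz metric on a planar disc, $\Delta$ is the Euclidean Laplacian, and norms of coefficients and weights are supremum norms. The first lemma is a positive commutator estimate in the style of \cite[Chapter~28]{Hor}. In two dimensions it requires only subharmonicity of the weight, as in \cite{DF}.

\begin{lemma}\label{lem:carleman}
There is $c_*>0$ with the following property. Let $\phi\in C^3$ satisfy $\xi/2\le|\nabla\phi|\le2\xi$, $\Delta\phi\ge m$ and $|\nabla^2\phi|\le h$, where $\xi,m,h$ are positive constants, and suppose that
\[
 h\norm{g-\mathrm{Id}}+\xi\norm{\nabla g}+\frac{\norm{\nabla^3\phi}}{\xi}+\frac{h^2+hk^2+k^3}{\xi^2}\le c_*m .
\]
If $S$ satisfies \eqref{eq:S}, then every compactly supported $\U\in H^2$ satisfies
\[
 m\xi^2\int e^{2\phi}|\U|^2\le C\int e^{2\phi}|\Delta_g\U+S\U|^2 .
\]
\end{lemma}

\begin{proof}
Since $m\le2h$, the metric is close to the identity. Put $X=\nabla_g\phi$ and $H=\operatorname{Hess}_g\phi$, and let $n=X/|X|$ and $t$ form a $g$-orthonormal frame. Let $b=2\nabla^2\phi(\nabla\phi,\nabla\phi)/|\nabla\phi|^2$, computed in the Euclidean metric. Then
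\begin{gather*}
 |H|+|b|\le Ch,\qquad \Delta_g\phi\ge m/2,\\
 |b-2H(n,n)|\le Cc_*m,\qquad |\nabla b|\le Cc_*m\xi .
\end{gather*}
Let $S_1$ and $S_2$ be the symmetric and antisymmetric parts of $S$. For $v=e^\phi\U$ we have
\[
 e^\phi(\Delta_g+S)\U=P_1v+P_2v+(b-\Delta_g\phi)v,
\]
where $P_1v=\Delta_gv+|X|^2v+S_1v$ and $P_2v=-2Xv-bv+S_2v$. Integrating by parts with respect to $g$, and writing $\beta=b-\Delta_g\phi$, we get
\begin{align*}
 2(P_1v,P_2v)=\int&\ 4H(\nabla v,\nabla v)+2\beta|\nabla v|^2+\big(4H(X,X)-2\beta|X|^2\big)|v|^2\\
 &+2\langle\nabla b\cdot\nabla v,v\rangle-2\beta\langle S_1v,v\rangle+\langle[S_1,S_2]v,v\rangle .
\end{align*}
Now $H(\nabla v,\nabla v)=H(t,t)|\nabla v|^2+O(h|\partial_nv||\nabla v|)$ and $\Delta_g\phi=H(t,t)+H(n,n)$. By the choice of $b$, the first line of the integrand therefore equals
\[
 (2\Delta_g\phi+O(c_*m))\big(|\nabla v|^2+|X|^2|v|^2\big)+O(h|\partial_nv||\nabla v|).
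\]
The definition of $P_2$ gives $\xi|\partial_nv|\le C(|P_2v|+(h+k^2)|v|)$. Since $[S_1,S_2]=-\frac12[S,S^*]$, the last error term and the second line of the integrand are together bounded by
\[
 \tfrac12|P_2v|^2+Cc_*m(|\nabla v|^2+\xi^2|v|^2).
\]
Hence $\norm{P_1v+P_2v}_{L^2}^2\ge cm\xi^2\norm v_{L^2}^2$ for small $c_*$. The term $\beta v$ is absorbed because $h^2\le c_*m\xi^2$.
\end{proof}

\begin{lemma}\label{lem:noncrit}
There is $c_0>0$ with the following property. Let $\U$ be a local $k$-solution in $B_r$, $r\le1$. Let $\phi\in C^3(B_r)$ and $\xi=|\nabla\phi(0)|$. Suppose that $\Delta\phi\ge m>0$, that $|\nabla^2\phi|+r|\nabla^3\phi|\le h\le c_0\xi/r$, and that
\begin{equation}\label{eq:cond}
 \frac{\log(2+\xi r)}{r^2}+h\norm{g-\mathrm{Id}}+\xi\norm{\nabla g}+\frac{hk^2+k^3}{\xi^2}\le c_0m .
\end{equation}
Then $e^\phi|\U|$ cannot attain a positive maximum over $B_r$ at $0$.
\end{lemma}

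\begin{proof}
Suppose that the maximum is attained at $0$ and equals $1$. The hypotheses imply $\xi r\ge1$, $k\le\xi$ and $\norm{\nabla g}\le1/r$. Gradient estimates on discs of radius $c/\xi$ give $e^\phi|\nabla\U|\le C\xi$ in $B_{3r/4}$. Consequently $e^\phi|\U|\ge1/2$ on a disc $B_{c/\xi}$.

Lemma~\ref{lem:carleman} applies to the weight $\phi-m|z|^2/8$, with $m/2$ and $2h$ in place of $m$ and $h$. Apply it to $\chi\U$, where $\chi$ is a cutoff equal to $1$ on $B_{r/2}$ and supported in $B_{3r/4}$. The term $k^{3/2}|\chi\U|$ is absorbed, since $k^3\le c_0m\xi^2$. We obtain
\[
 mr^2\le C(\xi r)^2e^{-mr^2/16}.
\]
This contradicts $mr^2\ge c_0^{-1}\log(2+\xi r)$ when $c_0$ is small.
\end{proof}

The next lemma allows critical points of the weight. We move the maximum away from them by a linear perturbation, a device familiar from viscosity solutions of degenerate equations; compare \cite{IS}.

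\begin{lemma}\label{lem:crit}
There is $\delta_0>0$ such that the following holds for $0<\delta\le\delta_0$. Let $\U$ be a local $k$-solution near $\overline{B_1}$, with $\norm{g-\mathrm{Id}}+\norm{\nabla g}\le\delta^2$. Suppose that $\Delta\psi\ge\delta$ and $|\nabla^j\psi|\le1$ for $1\le j\le3$. If $\mu\ge\delta^{-6}(1+k)$, then
\[
 e^{\mu\psi(0)}|\U(0)|\le e^{-\mu\delta^5}\max_{\overline{B_1}}e^{\mu\psi}|\U| .
\]
\end{lemma}

\begin{proof}
Suppose not. Choose a unit eigenvector $e$ of $\nabla^2\psi(0)$ with eigenvalue $\lambda\in[\delta/2,1]$ and with $e\cdot\nabla\psi(0)\ge0$. Put $a=c_1\delta^2$, where $c_1$ is a small absolute constant, and
\[
 \tilde\psi=\psi+a\,e\cdot z-\delta|z|^2/8 .
\]
Let $z_1$ maximize $e^{\mu\tilde\psi}|\U|$ on $\overline{B_1}$. Comparison with the value at $0$ gives $a\,e\cdot z_1-\delta|z_1|^2/8\ge-\delta^5$. For small $\delta$ it follows that $e\cdot z_1\ge-\delta^3/c_1$ and $|z_1|\le9c_1\delta$. By Taylor's formula,
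\[
 e\cdot\nabla\tilde\psi(z_1)\ge a+(\lambda-\delta/4)\,e\cdot z_1-C|z_1|^2\ge a/2 .
\]
Apply Lemma~\ref{lem:noncrit} on $B(z_1,r)$ with $\phi=\mu\tilde\psi$, $m=\mu\delta/2$, $h=3\mu$ and $r=c_0a/6$. Here $\mu a/2\le\xi\le2\mu$, and the left side of \eqref{eq:cond} is $O(\mu\delta^2\log(1/\delta))$. For small $\delta$ the lemma applies and gives a contradiction.
\end{proof}

\begin{lemma}\label{lem:three}
Let $B\Subset\M$ be a ball and $K\subset\M$ a compact set. There are $c,C>0$ such that, if $\U$ is a global $k$-solution with $|\U|\le1$ on $\M$ and $|\U|\le e^{-N}$ on $B$, and $N\ge Ck$, then $|\U|\le e^{-cN}$ on $K$.
\end{lemma}

\begin{proof}
Around an interior point, take affine coordinates at a small fixed scale, so that a multiple of $g$ is close to the identity in $W^{1,\infty}(B_6)$. Suppose $|\U|\le e^{-N}$ on $B_1$, and consider $e^{N|z|^{-2}/4}|\U|$ on $\{1/2\le|z|\le6\}$. Since $\Delta|z|^{-2}>0$, Lemma~\ref{lem:crit}, rescaled, excludes a positive maximum in $\{3/4\le|z|\le5\}$ when $N\ge Ck$. So the function is at most $e^{N/100}$, and $|\U|\le e^{-N/20}$ on $B_2$. A finite chain of discs completes the proof.
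\end{proof}

\subsection{Continuation from a measurable boundary set}

At very small scales we divide by an invertible solution and use the Bers--Vekua similarity principle \cite{Vekua}. For scalar equations this reduction is classical; see for example \cite{KSW}.

\begin{lemma}\label{lem:sim}
There are $c_2,\beta\in(0,1)$ and $C$, depending only on $p$, with the following property. Let $\HH$ be finite-dimensional, $\norm S\le k^2$ and $B=B(\zeta_0,r)$, and suppose that
\begin{equation}\label{eq:small}
 k^2r^{2\alpha}\norm\rho_{L^p(B)}\le c_2 .
\end{equation}
Then there is an operator-valued solution of $\Delta\Gamma=-\rho S\Gamma$ in $B$ with $\norm{\Gamma-\mathrm{Id}}\le1/2$. It is even in $y$ if $\rho$ is even and $\zeta_0$ is real. For a bounded solution of $\Delta\U=-\rho S\U$ in a disc $B'\subset B$ of radius $r'$, put $V=\Gamma^{-1}\U$ and $W=|V|+r|\nabla V|$. Then:
\begin{enumerate}
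\item[(a)] On $\frac12B'$ we have $r'|\nabla V|+r'^{1+\beta}[\nabla V]_{C^\beta}\le C\sup_{B'}|\U|$.
\item[(b)] If $B'=B$, there is a vector-valued holomorphic function $G$ on $B$ with $C^{-1}W\le|G|\le CW$.
\end{enumerate}
\end{lemma}

\begin{proof}
Scale to $r=1$. Put $\Gamma=\sum_{j\ge0}\gamma_jS^j$, where $\gamma_0=1$ and $\Delta\gamma_{j+1}=-\rho\gamma_j$ with zero boundary values. Then $\norm{\gamma_j}_{W^{2,p}}\le(C\norm\rho_{L^p})^j$ for $j\ge1$. So the series converges, and $\norm{\Gamma-\mathrm{Id}}_{L^\infty}+\norm{\nabla\Gamma}_{L^q}\le Cc_2$ with $q=2p/(2-p)>2$. A direct computation gives
\[
 \Delta V=-2\Gamma^{-1}\nabla\Gamma\cdot\nabla V .
\]
Interior $W^{2,q}$ estimates, whose constants for Hilbert-valued functions do not depend on the dimension, give (a) with $\beta=1-2/q$.

For (b), put $w=(\eps V,\partial V)$ with a small constant $\eps$. Since $V$ is real, $|\bar\partial w|\le(\eps+C\norm{\nabla\Gamma})|w|$. Thus $\bar\partial w=Qw$ for a matrix function $Q$ of rank at most one that is small in $L^q$. The Cauchy transform maps $L^q(B)$ to $L^\infty(B)$, so a contraction argument solves $\bar\partial\Gamma_1=-\Gamma_1Q$ with $\norm{\Gamma_1-\mathrm{Id}}\le1/2$. Take $G=\Gamma_1w$.
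\end{proof}

\begin{proposition}\label{prop:cont}
Let $\M$ be of H\"older type and $\theta>0$. There are $c,C>0$ and finitely many balls compactly contained in $\M$ with the following property. Let $\U$ be a global $k$-solution with $|\U|\le1$. Suppose that $N\ge Ck$ and that $|\B\U|\le e^{-N}$ on a set $F\subset\partial\M$ of measure at least $\theta$. Then $|\U|\le e^{-cN}$ on one of these balls.
\end{proposition}

\begin{proof}
Constants may depend on $\theta$, but not on the small number $\ell$ chosen below. Cover the boundary circles by $O(1/\ell)$ intervals of length $2\ell$. In one of them $F$ has density at least $c\theta$. Dilate the collar coordinate by $1/\ell$ so that this interval becomes $[-1,1]$, and discard the rest of $F$. For the new $\rho$, the $L^p$ norm remains bounded, and \eqref{eq:koebe} gives
\begin{equation}\label{eq:r}
 r(\zeta):=y\,\rho(\zeta)^{1/2}\le C(\ell y)^\alpha .
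\end{equation}
Let $\omega$ be the harmonic measure of $F$ in the upper half-plane. There are $\eps>0$ and $R_0\geq2$, depending only on $\theta$, such that $\omega\ge4\eps$ on $B(i,1/2)$ and $\omega\le\eps$ for $|\zeta|\ge R_0$. We take $\ell$ so small that the half-disc of radius $4R_0$ embeds in the collar. Put
\[
 Y=N^{-2/\alpha},\qquad y_0=Y^2,\qquad \mu=\beta N/5 .
\]

\emph{Step 1: a thin layer.} We claim that
\begin{equation}\label{eq:layer}
 \log|\U|+\mu\omega\le o(\mu)\qquad\text{for }y_0\le y\le2y_0,\ |\zeta|\le3R_0,
\end{equation}
uniformly as $N\to\infty$. Fix such a $\zeta$, reflect $\U$, and apply Lemma~\ref{lem:sim} on $B=B(\Re\zeta,Y)$. Condition \eqref{eq:small} holds because $k^2Y^{2\alpha}\le N^{-2}$. By (a), $W\le C$ on $\frac12B$.

In the Dirichlet case $V=0$ and $\partial_yV=\Gamma^{-1}\partial_y\U$ on the real axis. So $W\le Ce^{-N}$ almost everywhere on $F\cap\frac14B$.

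In the Neumann case $\partial_yV=0$ on the axis and $|V|\le2e^{-N}$ on $F\cap B$. If $x\in F\cap\frac14B$ and some $x'\in F$ satisfies $e^{-N/2}\le|x-x'|/Y\le e^{-N/4}$, then (a) gives
\[
 Y|\partial_xV(x)|\le4e^{-N/2}+Ce^{-\beta N/4}.
\]
Within any interval of length $Ye^{-N/4}$, the points of $F$ with no such $x'$ form a set of diameter at most $Ye^{-N/2}$. Those in $\frac14B$ therefore have total measure at most $CYe^{-N/4}$.

In both cases $W\le e^{-\mu}$ on $F\cap\frac14B$, outside a set of measure $CYe^{-N/4}$. In the upper half of $\frac14B$, the harmonic measure at $\zeta$ of the remaining part of $F$ is at least
\[
 \omega(\zeta)-Cy_0/Y-CYe^{-N/4}/y_0=\omega(\zeta)-o(1).
\]
The two-constants theorem for the subharmonic function $\log|G|$ of (b) proves \eqref{eq:layer}.

\emph{Step 2: all larger scales.} Put $\tau=\alpha/50$ and $\Psi=\omega-\eps y^\tau$. Then
\[
 \Delta\Psi\ge cy^{\tau-2},\qquad |\nabla^j\Psi|\le Cy^{-j}\quad(1\le j\le3,\ y\le3R_0).
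\]
Let $\zeta_0$ maximize $e^{\mu\Psi}|\U|$ on $\{y\ge y_0,\ |\zeta|\le3R_0\}$. We may assume that the maximum is positive. Suppose that $y=\Im\zeta_0>2y_0$ and $|\zeta_0|<R_0$, and write $r=r(\zeta_0)$.

Let $\iota$ be an isothermal chart at $\kappa(\zeta_0)$, so that $f=\iota\circ\kappa$ is conformal. By Koebe's theorem, $f(B(\zeta_0,y/2))$ contains the disc of radius $2r'$ about $f(\zeta_0)$, for some $r'\asymp r$. Moreover, the function
\[
 \psi(z)=\Psi\big(f^{-1}(f(\zeta_0)+r'z)\big)
\]
satisfies $\Delta\psi\ge cy^\tau$ and $|\nabla^j\psi|\le C$ for $1\le j\le3$ on $\overline{B_1}$.

To keep the metric Lipschitz, use as coordinate $z$ the first-order Taylor polynomial of $(\iota-f(\zeta_0))/r'$ at $\kappa(\zeta_0)$, taken in a chart of $\widetilde\M$. In this coordinate a constant multiple of $g$ is within $Cr$ of the identity in $W^{1,\infty}(B_1)$, and $\U$ is a local $Ckr$-solution. Since $\iota\in C^{1,1/2}$, the weight $\Psi$ differs from $\psi(z)$ by at most $Cr^{1/2}$, and the two agree at $z=0$.

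Apply Lemma~\ref{lem:crit} to $\psi/C$ and $C\mu$, with $\delta=c'y^\tau$ for a small constant $c'$. By \eqref{eq:r}, we can fix $\ell$ so small that $r^{1/2}$ is an arbitrarily small multiple of $\delta^5$. Also $\delta^{-6}\le Cy_0^{-6\tau}\le CN^{1/2}$ and $\delta^{-6}r\le C$. So all hypotheses hold when $N\ge Ck$ with $C$ large. The gain $e^{-c\mu\delta^5}$ outweighs the error $e^{C\mu r^{1/2}}$, which contradicts the maximality of $\zeta_0$.

Thus $\Im\zeta_0\le2y_0$ or $|\zeta_0|\ge R_0$. By \eqref{eq:layer} and the choice of $R_0$, the maximum is at most $e^{\eps\mu}$. On $B(i,1/2)$ we have $\Psi\ge2\eps$, and hence $|\U|\le e^{-\eps\mu}$ there.
\end{proof}

\subsection{From an interior ball to a Lipschitz boundary}\label{sub:int}

The boundary condition enters through the following Liouville theorem, which treats both cases at once.

\begin{lemma}\label{lem:liouville}
Let $D=\{y>\varphi(x)\}\subset\R^2$ with $\varphi$ Lipschitz. Let $u\in H^1_{\rm loc}(\overline D)$ be harmonic, with zero Dirichlet or zero Neumann data. If $|u(z)|\le\exp(-y+C(1+|z|)^{1/8})$, then $u=0$.
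\end{lemma}

\begin{proof}
Let $f$ map the upper half-plane conformally onto $D$, fixing $\infty$. It extends to a quasiconformal map of the plane, so it is quasisymmetric with a power-type distortion function \cite{AIM}. Let $m(t)$ be the maximum of $|f-f(0)|$ on the half-disc of radius $t$. For large $t$, quasisymmetry gives three facts:
\begin{itemize}
\item $m(t)\ge ct^a$ for some $a>0$;
\item $f$ varies by at most $1$ over distances $t^{-C}$ near $|\zeta|=t$;
\item $\Re(f(t)-f(-t))\ge c|f(t)-f(-t)|\ge c'm(2t)$.
\end{itemize}
By reflection, $u\circ f$ extends to a harmonic function on $\mathbb C$. Its complex gradient $G$ is entire. The gradient estimate on discs of radius $t^{-C}$ yields
\[
 \log|G(te^{\pm i\vartheta})|\le-\Im f(te^{i\vartheta})+Cm(t)^{1/8}+C\log t,\qquad0\le\vartheta\le\pi .
\]
By the Cauchy--Riemann equations,
\[
 \frac d{dt}\int_0^\pi\Im f(te^{i\vartheta})\,d\vartheta=\frac{\Re(f(t)-f(-t))}t\ge0 .
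\]
Integrating, we find that this integral is at least $c\,m(t)-C$. So the circular means of $\log|G|$ tend to $-\infty$, and $G=0$. Hence $u$ is constant, and the bound forces $u=0$.
\end{proof}

\begin{proposition}\label{prop:int}
Let $\M$ be Lipschitz and let $B\Subset\M$ be a ball. Every global $k$-solution satisfies $\sup_\M|\U|\le e^{Ck}\sup_B|\U|$.
\end{proposition}

\begin{proof}
Otherwise there are global $k_i$-solutions with $\sup_\M|\U_i|=1$, $\sup_B|\U_i|\le e^{-N_i}$ and $N_i/k_i\to\infty$. Let $Z\subset\overline\M$ be the set of points that are limits, along a subsequence, of points $z_i$ with $\log|\U_i(z_i)|=o(N_i)$. It is compact and nonempty, and $Z\subset\partial\M$ by Lemma~\ref{lem:three}.

Call a vector \emph{transversal} at a boundary point if, for some $\eps>0$, it makes an angle at most $\pi/2-\eps$ with almost every inner normal nearby. Then $\M$ is locally the region above a Lipschitz graph in the direction of that vector.

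\emph{Step 1: if $z_0\in Z$, $\psi$ is $C^2$ in a chart, and $\nabla_g\psi(z_0)$ is transversal, then $\psi|_Z$ has no local maximum at $z_0$.}

Suppose that it has one. Choose affine coordinates with $z_0=0$, $g(0)=\mathrm{Id}$ and $\nabla\psi(0)$ in the positive $y$ direction. Near $0$ the domain coincides with some $D=\{y>\varphi(x)\}$, with $\varphi$ Lipschitz on $\R$, and $y\le C|z|^2$ on $Z$. Fix $\lambda$ large. For a small $r_0$, the function
\[
 \psi_1=y+\lambda y^2-\lambda x^2/4
\]
is negative on $Z\cap\overline{B_{r_0}}\setminus\{0\}$.

Let $d$ be the distance to $\partial D$, and let $R$ be the conformal radius of $D$. Then $d\le R\le4d$, $|\nabla R|\le4$, $|\nabla^jR|\le C_jd^{1-j}$ and $\Delta\log R=-4/R^2$. Hence
\[
 -\Delta R^{1/8}\ge\tfrac14R^{1/8-2},
\]
so $R^{1/8}$ is a strong barrier in the sense of Ancona \cite{Anc}.

Pass to a subsequence with points $z_i'\to0$ such that $\log|\U_i(z_i')|=o(N_i)$. Choose $\mu_i=o(N_i)$ with $k_i+\big|\log|\U_i(z_i')|\big|=o(\mu_i)$, and set
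\[
 \phi_i=\mu_i\psi_1-(\mu_iR)^{1/8}.
\]
Let $z_i$ maximize $e^{\phi_i}|\U_i|$ on $\overline D\cap\overline{B_{r_0}}$. Comparison with $z_i'$ gives $\log|\U_i(z_i)|\ge-C\mu_i$ and $\psi_1(z_i)\ge-o(1)$. Every limit point of $(z_i)$ thus lies in $Z$ and has $\psi_1\ge0$, so $z_i\to0$. Put $d_i=d(z_i)$.

Suppose first that $\mu_id_i\to\infty$ along a subsequence. On $B(z_i,d_i/2)$ the weight $\phi_i$ has the parameters
\[
 \xi=(1+o(1))\mu_i,\qquad m=\lambda\mu_i+c\,(\mu_id_i)^{1/8}d_i^{-2},\qquad h=Cm,
\]
with absolute constants $c,C$. Then $hd_i/\xi\to0$. In \eqref{eq:cond} we have $\xi\norm{\nabla g}\le c_0m/2$ if $\lambda$ was chosen large enough. The other terms are $o(m)$, because $\mu_id_i\to\infty$, $g(z_i)\to\mathrm{Id}$ and $k_i/\mu_i\to0$. This contradicts Lemma~\ref{lem:noncrit}.

Hence $\mu_id_i$ is bounded. Set
\[
 u_i(z)=|\U_i(z_i)|^{-2}\big\langle\U_i(z_i+z/\mu_i),\U_i(z_i)\big\rangle .
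\]
Then $u_i(0)=1$. By maximality, locally uniformly,
\[
 \frac{|\U_i(z_i+z/\mu_i)|}{|\U_i(z_i)|}\le\exp\big(-y+C(1+|z|)^{1/8}+o(1)\big).
\]
The rescaled metrics tend to the identity, and the rescaled Laplacian of $u_i$ is $O(k_i^2/\mu_i^2)$ on bounded sets. The rescaled domains lie above uniformly Lipschitz graphs at bounded distance from $0$, and a subsequence of these graphs converges locally uniformly.

Extend $u_i$ across the graph by zero in the Dirichlet case and by vertical reflection in the Neumann case. The Caccioppoli and De Giorgi--Nash estimates bound the extensions in $H^1_{\rm loc}$ and in a local H\"older norm. Passing to the limit in the weak formulation, we obtain a function as in Lemma~\ref{lem:liouville} with $u(0)=1$. This is impossible, and Step 1 is proved.

\emph{Step 2: such a function $\psi$ exists.} We work in charts so small that $g$ is as close to the identity as the Lipschitz constant requires. The Euclidean gradients below are transversal with a fixed margin, so the $g$-gradients are transversal too.

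Suppose that $Z$ contains no arc. Around a point of $Z$, take a small arc of the graph $y=\varphi(x)$ whose endpoints are not in $Z$. The maximum of $y$ over the part of $Z$ in this arc is a local maximum on $Z$, contrary to Step 1.

Suppose that $Z$ contains an arc. The tangent vectors of a small subarc lie almost everywhere in a sector of opening less than $\pi$. Let $e$ be the inward vector orthogonal to the bisector of that sector. It is transversal, so by Step 1 the function $e\cdot z$ has no local maximum on the open subarc. It is therefore monotone on a smaller subarc, and there the tangents lie in one half of the sector.

After finitely many repetitions and a rotation, we reach a subarc $y=\varphi(x)$, $|x|\le\ell$, on which $|\varphi'|\le1/4$. The function $y-x^2/(2\ell)$ is smaller at both endpoints than at $x=0$, so it has an interior maximum. Its gradient is within the angle $\pi/4$ of the vertical and is therefore transversal. This again contradicts Step 1.
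\end{proof}

\subsection{Return to the auxiliary variable}

We use the classical propagation of smallness for holomorphic functions; see for instance \cite[Lemma~13]{AEWZ}. Let $G$ be holomorphic and bounded by $M$ in a fixed plane domain. Let $E$ be a subset, of measure at least $\theta$, of a fixed compact real interval in that domain. Then on any fixed compact subset
\begin{equation}\label{eq:hol}
 |G|\le C\Big(\int_E|G|\Big)^{\eta}M^{1-\eta},
\end{equation}
where $C$ and $\eta\in(0,1)$ depend on $E$ only through $\theta$.

\begin{proof}[Proof of Theorem~\ref{thm:lip}]
Let $u=\sum_{\lambda_j\le\Lambda}a_j\phi_j$ with $\norm u_{L^2}=1$, and let $k=\lceil2\sqrt\Lambda\rceil$. On $\HH=\ell^2(\mathbb N_0)$ define the weighted shift
\[
 (Sv)_l=s_lv_{l+1},\qquad s_l^2=k^3\min(l+1,k).
\]
The operator $[S,S^*]$ is diagonal, with entries $s_l^2-s_{l-1}^2$, where $s_{-1}=0$. So \eqref{eq:S} holds. Put $w_0=1$ and $w_l=(s_0\cdots s_{l-1})^{-1}$; in this product $s_0$ denotes the first weight of the shift. Since $k^k/k!\le e^k$,
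\begin{equation}\label{eq:w}
 w_l\le e^{k/2}k^{-2l}.
\end{equation}
Hence $\U=(w_lA^lu)_{l\ge0}$ takes values in $\HH$. Its values lie in the span of the eigenvectors $(w_l\lambda_j^l)_{l\ge0}$ of $S$, and $A\U=S\U$. So $\U$ is a global $k$-solution, and $\sup|\U|\ge\sup|u|\ge c$.

Fix a small $\theta'>0$. Apply Propositions~\ref{prop:cont} and~\ref{prop:int} to $\U/\sup|\U|$. They show that, for $N=Ck$ with $C=C(\theta')$ large,
\begin{equation}\label{eq:lower}
 |\B\U(x)|\ge e^{-N}\quad\text{outside a set of measure }\theta'.
\end{equation}
By \eqref{eq:trace}, the function $\sum_l(2\Lambda)^{-l}|\B A^lu|$ has integral at most $C\Lambda$. So, outside another set of measure $\theta'$,
\begin{equation}\label{eq:upper}
 |\B A^lu(x)|\le e^N(2\Lambda)^l\qquad\text{for all }l .
\end{equation}

Fix $x$ outside both sets. The entire function
\[
 G_x(s)=\B U_\Lambda(x,s)=\sum_{l\ge0}\frac{s^{2l}}{(2l)!}\,\B A^lu(x)
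\]
is bounded by $e^{N+k|s|}$. By \eqref{eq:w} and \eqref{eq:upper}, the $l$th entry of $\B\U(x)$ is at most $e^{2N}2^{-l}$. So \eqref{eq:lower} provides $l\le10N$ with $w_l|\B A^lu(x)|\ge e^{-CN}$. Cauchy's inequality and \eqref{eq:w} give
\[
 e^{-CN}\le w_l\,(2l)!\max_{|s|\le1}|G_x|\le e^{k/2}(20N/k)^{20N}\max_{|s|\le1}|G_x| .
\]
By \eqref{eq:hol}, we conclude that
\begin{equation}\label{eq:final}
 |G_x(s)|\ge\exp\big(-CN\log(20N/k)\big)
\end{equation}
for all $s\in I$ outside a set of measure $\theta'$.

Thus \eqref{eq:final} fails on a subset of $\partial\M\times I$ of measure at most $C_I\theta'$, where $C_I$ does not depend on $\theta'$. If $C_I\theta'\le\theta/2$, it holds on at least half of $J$. Since $N=Ck$, integration over $J$ proves \eqref{eq:main}.
\end{proof}

\section{Proof of Theorem~\ref{thm:holder}: boundaries of H\"older type}

In this section we find a substitute for Proposition~\ref{prop:int}, the only step that used transversal directions. Near the boundary we apply Lemma~\ref{lem:sim} at the largest scale it allows, a critical radius of the kind used for Schr\"odinger operators \cite{Shen}. Away from the boundary we treat $\rho S$ as a bounded potential.

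\begin{proposition}\label{prop:rough}
Let $\M$ be of H\"older type. There is $\nu\in(0,1)$ such that, for every ball $B\Subset\M$, every global $k$-solution satisfies
\[
 \sup_\M|\U|\le\exp(C_Bk^{2-\nu})\sup_B|\U| .
\]
\end{proposition}

\begin{proof}
Increasing $k$, we may assume that it is large. Fix $p_1\in(1,p)$, and put
\[
 \eps=1/p_1-1/p,\qquad \delta=k^{-\tau},\qquad \mu=k^2\delta^\eps,
\]
where $\tau>0$ is small. By Lemma~\ref{lem:three}, it suffices to prove in each collar that
\begin{equation}\label{eq:maxpr}
 \sup_{|y|\le1/2}|\U|\le e^{C\mu}\sup_{1/2\le|y|\le3/4}|\U| .
\end{equation}
Here $\U$ has been reflected, so that $\Delta\U=-\rho S\U$ on $\{|y|<1\}$. We then take $\nu=\tau\eps$.

\emph{Step 1: the weight.} For $|y|<6\delta$, let $r(\zeta)$ be the largest $r\le\delta/100$ such that \eqref{eq:small} holds on $B(\zeta,r)$. This condition passes to smaller discs, so the function $r$ is $1$-Lipschitz. Also $r\ge k^{-C}$. Put $q=r^{-2}$. If $\rho^*$ denotes the Hardy--Littlewood maximal function of $\rho^p\mathbf 1_{|y|<1}$, then
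\[
 q\le C\delta^{-2}+Ck^2(\rho^*)^{1/p}.
\]
The weak type $(1,1)$ inequality gives $\norm q_{L^{p_1}(|y|<5\delta)}\le C\mu$ for small $\tau$. For $|y|\ge\delta/4$, \eqref{eq:koebe} gives $q\asymp\delta^{-2}+k^2\rho$.

Let $\chi$ be a nonnegative mollifier supported in a disc of radius $\delta/10$, and put
\[
 \tilde q=q\mathbf 1_{|y|<\delta}+\chi*(q\mathbf 1_{|y|<5\delta}).
\]
Then $\tilde q\ge cq$ on $\{|y|\le4\delta\}$. Solve $\Delta\phi_1=\tilde q$ in $\{|y|<1\}$ with zero boundary values, and set
\[
 \phi=\mu y^2+K\phi_1,
\]
where the constant $K$ is fixed in Step 3. We have $|\phi|\le C\mu$ and $\Delta\phi\ge2\mu+K\tilde q$. On $\{3\delta/2\le|y|\le3/4\}$ the source $\tilde q$ is smooth, and $|\nabla^j\phi|\le\mu\delta^{-C}$ for $j\le3$. Let $m$ be the maximum of $e^\phi|\U|$ on $\{|y|\le3/4\}$. We may assume $m>0$.

\emph{Step 2: the region $2\delta\le|y|\le1/2$.} Rescale the disc of radius $\delta/2$ about a point of this region to unit size. Since $\rho\le C\delta^{-2}$, we get $|\Delta\U|\le Ck^2|\U|$. So $\U$ is a local $Ck^{4/3}$-solution for the Euclidean metric and the operator $S=0$. Apply Lemma~\ref{lem:crit} with large parameter $\mu\delta^{-C}$ and with a fixed power of $\delta$ as the small parameter. Since $\mu=k^{2-\tau\eps}$, its hypotheses hold for small $\tau$, and it gives
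\begin{equation}\label{eq:mid}
 e^\phi|\U|\le e^{-k}m\qquad\text{for }2\delta\le|y|\le1/2 .
\end{equation}

\emph{Step 3: the region $|y|\le3\delta$.} Let $\Gamma_\zeta$ and $W_\zeta$ be given by Lemma~\ref{lem:sim} on $B(\zeta,r(\zeta))$. Put
\[
 W(\zeta)=W_\zeta(\zeta),\qquad m'=\sup_{|y|\le7\delta/2}e^\phi W .
\]
Then $m'<\infty$ and $|\U|\le2W$. Fix $\zeta$ with $|y|\le3\delta$, write $r=r(\zeta)$, and let $\zeta'\in B(\zeta,r/2)$. Both $\Gamma_\zeta$ and $\Gamma_{\zeta'}$ are defined on $B(\zeta',r/2)$. Part (a) of Lemma~\ref{lem:sim}, applied to $\Gamma_{\zeta'}e$ for unit vectors $e$, shows that $\norm{\nabla(\Gamma_\zeta^{-1}\Gamma_{\zeta'})(\zeta')}\le C/r$. Hence $W_\zeta(\zeta')\le CW(\zeta')$.

With $G$ as in part (b), it follows that $\log|G|+\phi\le\log m'+C$ on $B(\zeta,r/2)$. On this disc $\log|G|$ is subharmonic and $\Delta\phi\ge cKr^{-2}$. The mean value inequality gives
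\[
 e^{\phi(\zeta)}W(\zeta)\le Ce^{-cK}m'\le m'/2
\]
for $K$ large. So $m'$ is the supremum over $3\delta\le|y|\le7\delta/2$. In that region apply part (a) on discs of radius $k^{-C}$, on which $\phi$ varies by at most $1$. Together with \eqref{eq:mid}, this yields $m'\le k^Ce^{-k}m$.

For large $k$, Steps 2 and 3 show that $e^\phi|\U|<m$ on $\{|y|\le1/2\}$. So $m$ is attained in $\{1/2\le|y|\le3/4\}$. Since $|\phi|\le C\mu$, this proves \eqref{eq:maxpr}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:holder}]
Repeat the proof of Theorem~\ref{thm:lip} with Proposition~\ref{prop:rough} in place of Proposition~\ref{prop:int}. Now \eqref{eq:lower} holds with $N=Ck^{2-\nu}$. The exponent in \eqref{eq:final} is then $O(\Lambda^\gamma)$ for every $\gamma>1-\nu/2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:heat}: heat observability from measurable boundary sets}

In this section we convert the spectral inequality into an interpolation estimate on a short time interval, and then sum these estimates. The passage from the time derivatives of the heat trace to the variable $s$ is taken from \cite[Section~4]{CLL}. The telescoping argument goes back to \cite{Miller,PW,AEWZ}. Unmarked norms are those of $L^2(\M)$. Put $q=\gamma/(1-\gamma)\ge1$, with $\gamma=1/2$ in the Lipschitz case.

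\begin{lemma}\label{lem:step}
For every $\theta>0$ there are $C$ and $b\in(0,1)$ such that, if $0<L\le1$ and $K\subset\partial\M\times(0,L)$ has measure at least $\theta L$, then
\[
 \norm{e^{-LA}f}\le e^{CL^{-q}}\Big(\int_K|\B e^{-tA}f|\,d\sigma\,dt\Big)^b\norm f^{1-b}.
\]
\end{lemma}

\begin{proof}
By Fubini's theorem there are $\theta'\in(0,1/2)$, depending only on $\theta$, and a set $F$ with $\sigma(F)\ge\theta'$ such that the fibres
\[
 K_x=\{t>\theta'L:(x,t)\in K\}
\]
have measure at least $\theta'L$ for $x\in F$. Replace $K$ by the union of these fibres. By \eqref{eq:trace} and density, we may assume that $f$ is a finite sum of eigenfunctions with $\norm f=1$. Let $O$ denote the integral over $K$.

The function $G_x(z)=\B e^{-zA}f(x)$ is entire. Let $M(x)$ be its maximum modulus on the rectangle $\{\theta'L/2\le\Re z\le2L,\ |\Im z|\le L\}$. The mean value inequality and \eqref{eq:trace} give $\int M\,d\sigma\le C/L$. For $x\in F$, the rescaled form of \eqref{eq:hol} gives
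\[
 \max_{|z-L|\le L/4}|G_x|\le C\Big(\frac1L\int_{K_x}|G_x|\Big)^\eta M(x)^{1-\eta}.
\]
Put $v=e^{-LA}f$. The inequalities of Cauchy and H\"older yield
\[
 \int_F|\B A^lv|\,d\sigma\le CL^{-1}\,l!\,(4/L)^l\,O^\eta,\qquad l\ge0 .
\]
Multiply by $s^{2l}/(2l)!$ and sum, using $l!/(2l)!\le1/l!$. For $|s|\le1$ we obtain
\[
 \int_F|\B\cosh(s\sqrt A)v|\,d\sigma\le e^{C/L}O^\eta .
\]
By \eqref{eq:trace}, the eigenvalues above $\Lambda$ contribute at most $e^{C/L-L\Lambda/2}$ to this integral. The spectral inequality on $F\times(-1,1)$ therefore gives
\[
 \norm v\le e^{C/L+C\Lambda^\gamma}\big(O^\eta+e^{-L\Lambda/2}\big),\qquad\Lambda\ge1 .
\]
Since $C\Lambda^\gamma\le L\Lambda/4+C'L^{-q}$, we have
\[
 \norm v\le e^{CL^{-q}}(\eps^{-1}O^\eta+\eps)\qquad\text{for }0<\eps\le e^{-L/4}.
\]
This also holds for larger $\eps$, because $\norm v\le1$. Optimizing in $\eps$ proves the lemma with $b=\eta/2$.
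\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:heat}]
There is $\theta>0$ such that the set $E$ of times at which the slice of $J$ has measure at least $2\theta$ has positive measure. Let $C,b$ be given by Lemma~\ref{lem:step}, and choose $a>1$ with $(1-b)a^q<1$. Let $t_*<T$ be a density point of $E$, and put
\[
 t_j=t_*+a^{-j}\ell,\qquad L_j=t_j-t_{j+1}.
\]
For small $\ell$ we have $t_0\le T$, and $E$ fills at least half of every interval $(t_{j+1},t_j)$.

Let $Y_j=\norm{e^{-t_jA}u_0}$. Let $O_j$ be the integral of $|\B e^{-tA}u_0|$ over the part of $J$ with $t_{j+1}<t<t_j$. Lemma~\ref{lem:step} gives $Y_j\le e^{CL_j^{-q}}O_j^bY_{j+1}^{1-b}$. Set
\[
 \omega_j=e^{-DL_j^{-q}},\qquad D=\frac C{1-(1-b)a^q}.
\]
Since $\omega_{j+1}=\omega_j^{a^q}$, we get
\[
 \omega_jY_j\le O_j^b(\omega_{j+1}Y_{j+1})^{1-b}\le O_j+\omega_{j+1}Y_{j+1}.
\]
As $\omega_jY_j\to0$, summation gives $\omega_0Y_0\le\sum_jO_j$. Contractivity of the semigroup now proves \eqref{eq:obs} with $C_J=1/\omega_0$. If $J=F\times(0,T)$ with $T\le1$, take $t_*=0$ and $\ell=T$. Then $C_J=e^{C_FT^{-q}}$, and $q=1$ for Lipschitz domains.
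\end{proof}

\section{Proof of Corollary~\ref{cor:product}: products in higher dimension}

In this section we place the additional variables inside the Hilbert space $\HH$. We then show that the cost in Theorem~\ref{thm:lip} has the right order.

\begin{proof}[Proof of Corollary~\ref{cor:product}]
Let $A$ now denote the Laplacian of the product and $A'$ that of $\M'$. Let $E_\Lambda\subset L^2(\M')$ be the span of the eigenfunctions of $A'$ with eigenvalue at most $\Lambda$. Regard $\U=(w_lA^lu)_{l\ge0}$ as a function on $\M$ with values in $\ell^2\otimes E_\Lambda$. It satisfies
\[
 -\Delta_g\U=(S\otimes\mathrm{Id}-\mathrm{Id}\otimes A')\U .
\]
The second operator on the right is symmetric, has norm at most $\Lambda$, and commutes with $S\otimes\mathrm{Id}$ and its adjoint. So $\U$ is a global $2k$-solution.

Follow the proof of Theorem~\ref{thm:lip}, applying \eqref{eq:hol} to a suitable scalar component of the $E_\Lambda$-valued function $G_x$. It gives $\norm{G_x(s)}_{L^2(\M')}\ge e^{-Ck}$ outside a set of pairs $(x,s)$ of arbitrarily small prescribed measure.

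By \cite[Theorem~1]{BM}, every $v\in E_\Lambda$ satisfies $\norm v_{L^\infty}\le e^{C\sqrt\Lambda}\norm v_{L^1(E)}$, uniformly over sets $E\subset\M'$ whose measure is bounded below. Hence $|G_x(s)|\ge e^{-C'k}$ outside a subset of $\M'$ of small prescribed measure. This proves \eqref{eq:main} on the product. The proof of Theorem~\ref{thm:heat} uses only \eqref{eq:main} and the $L^1$ bound for $\B$ in \eqref{eq:trace}, and both hold on the product.
\end{proof}

\begin{remark}\label{rem:sharp}
The order $\sqrt\Lambda$ in \eqref{eq:main} is optimal, even for $J=\partial\M\times I$, whenever some point of $\M$ is at distance greater than $3s_0$ from the boundary. Let $f\in D(A)$ be nonzero and supported near that point, and put $\tau=s_0/\sqrt\Lambda$. We have
\[
 \cosh(s\sqrt A)e^{-\tau A}f=(4\pi\tau)^{-1/2}\int_\R e^{-(t-is)^2/4\tau}\cos(t\sqrt A)f\,dt .
\]
By finite propagation speed, $\B\cos(t\sqrt A)f=0$ for $|t|\le3s_0$. So, by \eqref{eq:trace}, the observation of the left side is $O(e^{-2s_0\sqrt\Lambda})$ in $L^1$, uniformly for $|s|<s_0$. Removing the eigenvalues above $4\Lambda$ changes it by an amount of the same order. The $L^2$ norm of the remaining part of $e^{-\tau A}f$ tends to $\norm f$.
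\end{remark}

\begin{remark}
Proposition~\ref{prop:cont} has the optimal order on every surface of H\"older type. The loss in Theorem~\ref{thm:holder} arises only from Proposition~\ref{prop:rough}. We do not know whether the cost $e^{C\sqrt\Lambda}$ persists for all chord-arc boundaries.
\end{remark}

\end{document}
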